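\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\op}{{\rm op}}
\newcommand{\AbCat}{\mathbf{AbCat}}
\newcommand{\St}{\mathbf{St}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
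\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}

\begin{document}
\sloppy

\title{The derived functors of $K_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} One-sided exact structures allow one to derive functors on non-additive categories. Rosenberg used
them to define the universal $K$-theory of abelian categories, which consists of the left satellites of $K_0$ and
receives a canonical morphism from Quillen's $K$-theory. We compute this theory over every commutative noetherian
ground ring. The canonical morphism is never an isomorphism of theories, but over $\mathbb Z$ it is a $p$-local
isomorphism for all categories of characteristic $p$. Over an algebraically closed field $k$, the universal $K$-groups
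of $\mathcal A$ are the homotopy groups of $K(\mathcal A)\otimes_{K(k)}H\mathbb Z$. For a field containing $k$ they
are torsion free, and modulo every positive integer they are Milnor's $K$-groups.
\end{abstract}


\maketitle

\section{Introduction}

The higher $K$-groups behave like derived functors of the Grothendieck group. A Serre subcategory $\N$ of an abelian
category $\B$ gives an exact sequence $K_0(\N)\to K_0(\B)\to K_0(\B/\N)\to 0$, and Quillen's groups continue it to the
left \cite{Q}. Their definition, however, is homotopical. Descriptions closer to homological algebra have been given by
Karoubi in negative degrees \cite{Karoubi}, by Keune for rings \cite{Keune}, and by Grayson through generators and
relations \cite{Grayson}. These do not say what the left derived functors of $K_0$ are, in the sense of Grothendieck's
universal $\delta$-functors \cite{Tohoku}.

One-sided exact categories give this question a meaning. Their additive theory was developed by Bazzoni and Crivei
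\cite{BC}, and continued in \cite{HR} and \cite{HKRW}. One of the motivations named in \cite{BC} is Rosenberg's
approach to $K$-theory \cite{Ros1}, \cite{Ros2}. Serre quotient functors satisfy the one-sided axioms on the
category of abelian categories linear over a ring $k$. Rosenberg defined the \emph{universal $K$-theory} $K^u_*$ as the
universal $\delta$-functor extending $K_0$ for this structure. Quillen's localization theorem then gives a canonical
morphism
\[\kappa:K_*(\A)\longrightarrow K^u_*(\A).\]
The basic problem about this construction is whether $\kappa$ is an isomorphism and, if it is not, what $K^u_*$ is.
Rosenberg's groups are defined by iterated limits over all presentations of a category as a quotient. To our knowledge
they have not been computed before.

We shall solve this problem for every commutative noetherian ring $k$. The answer is that $K^u_*$ is obtained from
Quillen's theory by killing, in the derived sense, the higher $K$-theory of the finite $k$-algebras
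(Theorem~\ref{t:main}). In particular, the two theories differ for every $k$. They are nevertheless close in positive
characteristic. For $k=\Z$ and every $\FF_p$-linear abelian category $\A$ we prove (Theorem~\ref{t:p}) that
\[K_n(\A)\otimes\Z_{(p)}\cong K^u_n(\A)\otimes\Z_{(p)}.\]
Thus in characteristic $p$ Quillen's groups are the derived functors of $K_0$, up to torsion prime to $p$. When $k$ is
an algebraically closed field, the general formula becomes (Theorem~\ref{t:closed})
\[K^u_n(\A)\cong\pi_n\bigl(K(\A)\otimes_{K(k)}H\Z\bigr),\]
so that Rosenberg's theory is related to Quillen's as ordinary homology is to a generalized homology theory. Combining
this with the norm residue theorem, we show that for every field $F\supseteq k$ the groups $K_n^u(F)$ are torsion
free and
\[K^u_n(F)/m\cong K^M_n(F)/m\qquad(m\geq 1),\]
where $K^M_*$ is Milnor's $K$-theory (Theorem~\ref{t:milnor}).

The proof rests on two observations. First, every abelian category is a Serre quotient of one which has enough
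projectives, global dimension at most two, and finitely generated Hom modules. For this we use the free abelian
categories of Freyd \cite{Freyd} and Adelman \cite{Adelman}, and the device of replacing a morphism by a roof with an
inverted leg, which appears for algebras in \cite{NRS}. Second, actions of finite algebras lift along Serre
quotients. This makes exact a truncation of $K$-theory modelled on Bondarko's weight complex \cite{Bondarko}.
We treat abelian categories, which is the setting in which $\kappa$ is defined. We do not compute
Rosenberg's variants for arbitrary one-sided exact categories.

Section 2 collects the results that we quote. In Section 3 we shall define universal $K$-theory and check that
Grothendieck's criterion of universality needs only the one-sided axioms. Resolutions will be constructed in Section 4,
and the general formula will be proved in Section 5. In Section 6 we shall compare the two theories. The last section
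deals with fields and varieties.

\section{Preliminaries}

Throughout, $k$ is a non-zero commutative noetherian ring. A \emph{finite $k$-algebra} is an associative $k$-algebra
$\Gamma$ which is finitely generated as a $k$-module, and $\md\Gamma$ is the category of its finitely generated right
modules. Abelian categories are essentially small, and both they and the exact functors between them are $k$-linear.
The letter $K$ denotes connective $K$-theory, and $HG$ is the Eilenberg-Mac Lane spectrum of an abelian group $G$.
Tensor products of spectra are derived.

For an exact functor $q:\B\to\A$, we write $\Ker(q)$ for the Serre subcategory of objects annihilated by $q$.

\begin{lemma}\label{l:quot} Let $q:\B\to\A$ be an exact functor. The induced functor $\bar q:\B/\Ker(q)\to\A$ is exact
and faithful. It is an equivalence if and only if the following conditions hold:

(i) Every object of $\A$ is isomorphic to one of the form $qX$.

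(ii) Every subobject of $qX$ is of the form $qY$ for a subobject $Y$ of $X$.
\end{lemma}

\begin{proof} The functor $\bar q$ is exact and annihilates no non-zero object, so it is faithful. If it is an
equivalence, then (i) holds, and every subobject of $qX$ is the image of a fraction $q(f)q(s)^{-1}$. The image of $f$
then gives (ii). Conversely, assume (i) and (ii), and let $u:qX\to qY$ be a morphism. Its graph is $qG$ for some
$G\subseteq X\oplus Y$. Let $s:G\to X$ and $t:G\to Y$ be the projections. Since $q(s)$ is invertible, so is $s$ in
$\B/\Ker(q)$, and $u=\bar q(ts^{-1})$. Hence $\bar q$ is full, and it is essentially surjective by (i).
\end{proof}

Let $\C$ be an essentially small additive category with kernels. The category $\md\C$ of finitely presented
contravariant functors on $\C$ is abelian. Its projective objects are the representable functors, and every object has
projective dimension at most two \cite{Auslander}. For a small $k$-linear category $\R$, let $\C(\R)$ be the opposite of
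the category of finitely presented covariant additive functors from $\R$ to abelian groups. It has kernels, and we put
$\F(\R)=\md\C(\R)$. The two Yoneda embeddings give an embedding $\R\to\F(\R)$. By construction, every object of
$\F(\R)$ is the cokernel of a morphism between kernels of morphisms between finite direct sums of objects of $\R$.

\begin{theorem}[\cite{Freyd}, \cite{Adelman}]\label{t:freyd} Restriction to $\R$ is an equivalence between exact
functors $\F(\R)\to\A$ and additive functors $\R\to\A$. This holds with or without the requirement of $k$-linearity.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{Iyama}}]\label{t:iyama} Every finitely generated module over an artin algebra is a
direct summand of a finitely generated module whose endomorphism ring has finite global dimension.
\end{theorem}

We shall use the following facts from $K$-theory. \vskip2mm

[K1] If $\N$ is a Serre subcategory of $\B$, then $K(\N)\to K(\B)\to K(\B/\N)$ is a cofibre sequence
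\cite[\S5]{Q}.

[K2] Let $\A'\subseteq\A$ be a full additive subcategory closed under subobjects and quotients. If every object of
$\A$ has a finite filtration with factors in $\A'$, then $K(\A')\simeq K(\A)$ \cite[\S5]{Q}.

[K3] A stable $\infty$-category with a bounded $t$-structure has the same $K$-theory as its heart, the equivalence
being induced by the inclusion \cite{Barwick}.

[K4] If $E$ is a field algebraic over $\FF_p$ and $n>0$, then $K_n(E)$ is a torsion group without $p$-torsion
\cite{Qfinite}. \vskip2mm

We shall also use that $K$-theory commutes with filtered colimits.

Let $\St_k$ be the $\infty$-category of small idempotent complete $k$-linear stable $\infty$-categories. It contains
the category $\Perf(\Gamma)$ of perfect complexes over a $k$-algebra $\Gamma$, and the bounded derived category
$\Db(\A)$ of an abelian category $\A$. It is closed symmetric monoidal, the internal Hom being the category $\Fun_k$ of
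$k$-linear exact functors \cite[\S4]{HSS}. Since $K$ is lax symmetric monoidal \cite{BGT}, the connective spectra
\[[\T,\T']=K(\Fun_k(\T,\T'))\]
are the mapping spectra of a spectral category with the same objects as $\St_k$ \cite{GH}. We have
$[\Perf(k),\T]=K(\T)$, so $K(\T)$ is a module over $K(k)$, functorially in $\T$.

Finally, let $\Sc$ be a small spectral category with connective mapping spectra. The objectwise Postnikov truncations of
an $\Sc$-module are again $\Sc$-modules. The tensor product $M\otimes_\Sc N$ of a right and a left module preserves
colimits in each variable, and tensoring with a representable module is evaluation at the representing object. If $M$
and $N$ are connective, then so is $M\otimes_\Sc N$, and $\pi_0(M\otimes_\Sc N)=\pi_0M\otimes_{\pi_0\Sc}\pi_0N$.

\section{Definition of universal $K$-theory}

Let $\AbCat_k$ be the category of abelian categories and exact functors. Functors from $\AbCat_k$ to abelian groups are
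always assumed to take the same value on isomorphic exact functors. We follow the left-right convention of \cite{BC}.
Rosenberg works with the opposite category, whose objects he calls `spaces'.

\begin{definition} \rm An exact functor $q:\B\to\A$ is a \emph{deflation}, written $\B\twoheadrightarrow\A$, if it
induces an equivalence $\B/\Ker(q)\to\A$. The sequence $\Ker(q)\rightarrowtail\B\twoheadrightarrow\A$ is then a
\emph{conflation}. A morphism of conflations is a diagram
\[\SelectTips{cm}{}
\xymatrix{
\Ker(q) \ar[d] \ar@{>->}[r] & \B \ar[d]^g \ar@{->>}[r]^q & \A \ar[d]^h \\
\Ker(q') \ar@{>->}[r] & \B' \ar@{->>}[r]^{q'} & \A'
}\]
in which $q'g\cong hq$ and the left vertical functor is the restriction of $g$.
\end{definition}

The \emph{pullback} $\B\times_\A\A'$ of exact functors $q:\B\to\A$ and $h:\A'\to\A$ is the category of triples
$(X,X',u)$ with $u:qX\to hX'$ an isomorphism. It is abelian, and its two projections are exact. With this meaning of
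pullback, the axioms of a left exact category from \cite{BC} hold.

\begin{lemma}\label{l:axioms} The deflations have the following properties:

{\rm [R0$^\op$]} Every identity functor is a deflation.

{\rm [R1$^\op$]} Deflations are closed under composition.

{\rm [R2$^\op$]} Deflations are stable under pullback along exact functors.
\end{lemma}

\begin{proof} The first two follow at once from Lemma \ref{l:quot}. Let $q$ be a deflation. The projection
$\B\times_\A\A'\to\A'$ is essentially surjective because $q$ is. Given $(X,X',u)$ and $Y'\subseteq X'$, choose
$Y\subseteq X$ with $qY=u^{-1}(hY')$. Then $Y$ and $Y'$ define a subobject of $(X,X',u)$ lifting $Y'$.
\end{proof}

\begin{definition} \rm A \emph{$\delta$-functor} is a sequence $T=(T_n)_{n\geq0}$ of functors from $\AbCat_k$ to abelian
groups, together with homomorphisms $\partial_q:T_{n+1}(\A)\to T_n(\N)$ for every conflation
$\N\rightarrowtail\B\stackrel{q}\twoheadrightarrow\A$. These must be natural in the conflation, and
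\[\cdots\to T_1(\B)\to T_1(\A)\to T_0(\N)\to T_0(\B)\to T_0(\A)\to0\]
must be a complex. We call $T$ \emph{exact} if all these complexes are exact. We call it \emph{universal} if, for every
$\delta$-functor $T'$, every natural transformation $T'_0\to T_0$ extends uniquely to a morphism $T'\to T$ of
$\delta$-functors.
\end{definition}

\begin{definition} \rm (\cite{Ros1}, \cite{Ros2}) The \emph{universal $K$-theory} over $k$ is the universal
$\delta$-functor $K^u_*$ on $\AbCat_k$ with $K^u_0=K_0$. By [K1], Quillen's groups form an exact $\delta$-functor. We
denote by $\kappa:K_*\to K_*^u$ the morphism extending the identity of $K_0$.
\end{definition}

The universal property determines $K^u_*$ up to a unique isomorphism. We shall not need Rosenberg's construction, since
existence will be part of Theorem \ref{t:main}. The next result is Grothendieck's criterion
\cite[Proposition~2.2.1]{Tohoku}. We give a proof, because $\AbCat_k$ is not additive.

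\begin{proposition}\label{p:eff} Let $T$ be an exact $\delta$-functor. Suppose that every $\A$ admits a deflation
$\PP\twoheadrightarrow\A$ such that $T_n(\PP)=0$ for all $n>0$. Then $T$ is universal.
\end{proposition}

\begin{proof} Call such deflations acyclic. Let $(T',\partial')$ be a $\delta$-functor. Assume that we have natural
transformations $\varphi_i:T'_i\to T_i$ for $i\leq n$ which commute with the connecting homomorphisms.

Let $p:\PP\twoheadrightarrow\A$ be acyclic with kernel $\N$. Then $\partial_p$ identifies $T_{n+1}(\A)$ with the kernel of
$T_n(\N)\to T_n(\PP)$, and $\varphi_n\partial'_p$ takes its values in this kernel. So there is a unique homomorphism
$\varphi^p:T'_{n+1}(\A)\to T_{n+1}(\A)$ with $\partial_p\varphi^p=\varphi_n\partial'_p$. It is the only possible choice
for $\varphi_{n+1}$. We claim that
\begin{equation}\label{e:claim}
\partial_q\,T_{n+1}(h)\,\varphi^p=\varphi_n\,\partial'_q\,T'_{n+1}(h)
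\end{equation}
for every exact functor $h:\A\to\A'$ and every deflation $q:\B\twoheadrightarrow\A'$.

Suppose first that $hp\cong qg$ for some exact functor $g:\PP\to\B$. Then $(g,h)$ is a morphism of conflations, and both
sides of \eqref{e:claim} are equal to $T_n(g|_\N)\varphi_n\partial'_p$. In general, choose an acyclic deflation
$\PP_1\twoheadrightarrow\B\times_{\A'}\PP$. By [R1$^\op$] and [R2$^\op$], the composite $p_1:\PP_1\to\PP\to\A$ is an
acyclic deflation. Since $p_1$ factors through $p$, the first case gives
$\partial_p\varphi^{p_1}=\varphi_n\partial'_p$, whence $\varphi^{p_1}=\varphi^p$. Since $hp_1$ factors through $q$, the
first case now gives \eqref{e:claim}.

Taking for $h$ the identity, we see that $\varphi^p$ is independent of $p$ and commutes with all connecting
homomorphisms. Taking $q$ acyclic, so that $\partial_q$ is injective, we see that it is natural.
\end{proof}

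\section{Construction of resolutions}

In this section we introduce the categories which will play the role of flat objects, and show that there are enough
of them.

\begin{definition} \rm An abelian category is \emph{elementary} (over $k$) if its Hom modules are finitely generated
over $k$ and every object has a finite projective resolution.
\end{definition}

\begin{example}\label{e:elem} \rm (1) If $\Gamma$ is a finite $k$-algebra of finite global dimension, then $\md\Gamma$ is
elementary.

(2) Call a quiver $Q$, possibly infinite, \emph{admissible} if it has no path of length two and only finitely many arrows
between any two vertices. Then its path category $kQ$ has finitely generated Hom modules. This property passes from a
category to its categories of finitely presented functors. Indeed, such functors have finitely generated values,
$\Hom(M,N)$ embeds in a finite product of values of $N$, and $k$ is noetherian. Hence $\F(kQ)$ is elementary.
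\end{example}

\begin{theorem}\label{t:enough} For every abelian category $\A$ there are an admissible quiver $Q$ and a deflation
$\F(kQ)\twoheadrightarrow\A$.
\end{theorem}

\begin{proof} We may assume that $\A$ is small. Let $Q$ have a vertex $v_X$ for every object $X$ of $\A$, and, for every
morphism $f:X\to Y$, a further vertex $w_f$ with two arrows
\[\SelectTips{cm}{}
\xymatrix{ v_X & w_f \ar[l]_{s_f} \ar[r]^{t_f} & v_Y. }\]
This quiver is admissible. Represent it in $\A$ by sending $v_X$ and $w_f$ to $X$, $s_f$ to $1_X$, and $t_f$ to $f$. By
Theorem \ref{t:freyd} we obtain an exact functor $q:\F(kQ)\to\A$. Put $\bar\A=\F(kQ)/\Ker(q)$. The induced functor
$\bar q:\bar\A\to\A$ is exact and faithful, so it reflects isomorphisms and exact sequences. In particular, every $s_f$
is invertible in $\bar\A$.

Define $\sigma:\A\to\bar\A$ by $\sigma(X)=v_X$ and $\sigma(f)=t_fs_f^{-1}$, so that $\bar q\sigma$ is the identity. Since
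$\bar q$ is faithful, $\sigma$ is a $k$-linear functor, and every morphism $g:v_X\to v_Y$ is equal to $\sigma(\bar qg)$.
Thus $\sigma$ is fully faithful. It is exact, because $\bar q$ reflects exact sequences. Its essential image is
therefore closed under finite direct sums, kernels and cokernels, and it contains all vertices of $Q$. Every object of
$\bar\A$ is obtained from the vertices by these operations. Hence $\sigma$ is an equivalence, and so is $\bar q$.
\end{proof}

\begin{lemma}\label{l:union} Let $\PP$ be elementary. For a projective object $X$, let $\T_X$ be the thick subcategory of
$\Db(\PP)$ generated by $X$. Then $\End(X)$ is a finite $k$-algebra, $\T_X\simeq\Perf(\End(X))$ in $\St_k$, and $\Db(\PP)$
is the directed union of the subcategories $\T_X$.
\end{lemma}

\begin{proof} The derived endomorphism algebra of $X$ is concentrated in degree zero, so the equivalence is given by
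Morita theory. Every object of $\Db(\PP)$ is represented by a bounded complex of projective objects. It belongs to
$\T_X$, where $X$ is the direct sum of the terms of this complex.
\end{proof}

Over a field, the radicals of the algebras $\End(X)$ do not contribute to the $K$-theory of $\F(kQ)$.

\begin{proposition}\label{p:cells} Let $k$ be a field and $Q$ an admissible quiver. Then the $K(k)$-module $K(\F(kQ))$
is a filtered colimit of finite direct sums of modules $K(D)$, where each $D$ is a finite dimensional division
$k$-algebra.
\end{proposition}

\begin{proof} A projective object $X$ of $\F(kQ)$ is given by a finitely presented functor on $kQ$. A presentation of
this functor involves only a finite full subquiver $Q'$. The functors having a presentation by the vertices of $Q'$ form
a full subcategory, which is equivalent to the category of finite dimensional representations of $Q'$. The path algebra
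of $Q'$ is finite dimensional. So by Theorem \ref{t:iyama}, $X$ is a direct summand of a projective object $Y$ such that
$\Gamma=\End(Y)$ has finite global dimension.

By Lemma \ref{l:union} and [K3], $K(\F(kQ))$ is the filtered colimit of the modules $K(\T_Y)$ for such $Y$. We have
$\T_Y\simeq\Perf(\Gamma)=\Db(\md\Gamma)$. If $J$ is the radical of $\Gamma$, then the $k$-linear exact functor
$\md(\Gamma/J)\to\md\Gamma$ induces an equivalence of $K(k)$-modules by [K2]. Finally, $\Gamma/J$ is Morita equivalent to a
finite product of finite dimensional division algebras.
\end{proof}

\section{Computation of universal $K$-theory}

We now look for an exact $\delta$-functor which extends $K_0$ and vanishes in positive degrees on elementary categories.
By Lemma \ref{l:union}, what has to be removed from Quillen's theory is the higher $K$-theory of finite algebras. The
next two lemmas will allow us to remove it without losing exactness.

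For a finite $k$-algebra $\Gamma$, let $\A_\Gamma$ be the abelian category of objects $X$ of $\A$ endowed with a
$k$-algebra homomorphism $\Gamma\to\End(X)$. The forgetful functor $\A_\Gamma\to\A$ has a left adjoint
$X\mapsto\Gamma\otimes_kX$, defined by means of a finite presentation of the $k$-module $\Gamma$. This construction
commutes with exact functors.

\begin{lemma}\label{l:lift} If $\N\rightarrowtail\B\stackrel{q}\twoheadrightarrow\A$ is a conflation, then so is
$\N_\Gamma\rightarrowtail\B_\Gamma\twoheadrightarrow\A_\Gamma$ for every finite $k$-algebra $\Gamma$.
\end{lemma}

\begin{proof} The kernel of $\B_\Gamma\to\A_\Gamma$ is $\N_\Gamma$, so it suffices to check the conditions of Lemma
\ref{l:quot}. Let $X$ be in $\B_\Gamma$ and let $U\subseteq qX$ be $\Gamma$-stable. Choose $Y\subseteq X$ in $\B$ with
$qY=U$, and let $Y'$ be the image of $\Gamma\otimes_kY\to X$. Then $Y'$ is $\Gamma$-stable, and $qY'$ is the image of
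$\Gamma\otimes_kU\to qX$, which is $U$. This proves (ii).

Now let $V$ be in $\A_\Gamma$, and choose $Z$ in $\B$ with $qZ\cong V$ in $\A$. Then $V$ is a quotient of
$\Gamma\otimes_kV\cong q(\Gamma\otimes_kZ)$ in $\A_\Gamma$. By (ii), the kernel lifts to a $\Gamma$-stable subobject $W$ of
$\Gamma\otimes_kZ$. Hence $V\cong q((\Gamma\otimes_kZ)/W)$, which proves (i).
\end{proof}

\begin{lemma}\label{l:heart} For every finite $k$-algebra $\Gamma$ there is an equivalence
$K(\A_\Gamma)\simeq[\Perf(\Gamma),\Db(\A)]$, natural in $\A$.
\end{lemma}

\begin{proof} Let $\I$ be the ind-completion of $\Db(\A)$. It is tensored over the derived category of $k$, and the
standard $t$-structure extends to it. By \cite[Theorem~4.8.4.1]{Lurie}, evaluation at $\Gamma$ identifies
$\Fun_k(\Perf(\Gamma),\Db(\A))$ with the category of those $\Gamma$-modules in $\I$ whose underlying object lies in
$\Db(\A)$.

The $\Gamma$-modules in $\I$ with connective underlying object form a presentable subcategory closed under colimits and
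extensions. Hence they are the connective part of a $t$-structure \cite[Proposition~1.4.4.11]{Lurie}. Since $\Gamma$ is
connective, this subcategory contains the free modules $\Gamma\otimes^L_kX$ with $X$ connective. By the bar resolution,
it is generated by them under colimits. It follows by adjunction that a module is coconnective if and only if its
underlying object is. So the forgetful functor is $t$-exact. It is also conservative, and therefore we obtain a bounded
$t$-structure on $\Fun_k(\Perf(\Gamma),\Db(\A))$.

Its heart consists of the modules whose underlying object $X$ lies in $\A$. A module structure on such an $X$ is a
morphism of $k$-algebras from $\Gamma$ to the derived endomorphism algebra of $X$. The connective cover of the latter is
$\End_\A(X)$, so this is the same as an ordinary homomorphism $\Gamma\to\End_\A(X)$. For two modules $X$ and $Y$ in the
heart, the bar resolution identifies their mapping space with the equalizer of the two maps
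$\Hom_\A(X,Y)\rightrightarrows\Hom_\A(\Gamma\otimes_kX,Y)$. Thus the heart is $\A_\Gamma$. Exact functors $\A\to\A'$
induce $t$-exact functors, and we conclude by [K3].
\end{proof}

\begin{definition}\label{d:L} \rm Let $\Sc$ be the spectral category whose objects are the finite $k$-algebras, one from
each isomorphism class, with mapping spectra $\Sc(\Gamma,\Gamma')=[\Perf(\Gamma),\Perf(\Gamma')]$. The representable left
module $\Sc(k,-)$ is $\Gamma\mapsto K(\Gamma)$. We denote its zeroth Postnikov truncation, $\Gamma\mapsto
HK_0(\Gamma)$, by $HK_0$. An abelian category $\A$ defines a right module $M_\A=[\Perf(-),\Db(\A)]$, and we put
\[L(\A)=M_\A\otimes_\Sc HK_0.\]
The truncation $\Sc(k,-)\to HK_0$ induces a natural map
\[K(\A)\simeq M_\A\otimes_\Sc\Sc(k,-)\longrightarrow L(\A).\]
\end{definition}

\begin{theorem}\label{t:main} Universal $K$-theory is given by
\[K^u_n(\A)\cong\pi_n\bigl(M_\A\otimes_\Sc HK_0\bigr),\]
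and $\kappa$ is induced by the map $K(\A)\to L(\A)$. The $\delta$-functor $K^u_*$ is exact, and it vanishes in positive
degrees on every elementary category.
\end{theorem}

\begin{proof} Let $\N\rightarrowtail\B\twoheadrightarrow\A$ be a conflation. By Lemma \ref{l:heart}, the value at
$\Gamma$ of the sequence $M_\N\to M_\B\to M_\A$ is $K(\N_\Gamma)\to K(\B_\Gamma)\to K(\A_\Gamma)$. This is a cofibre sequence
by Lemma \ref{l:lift} and [K1]. Hence $L(\N)\to L(\B)\to L(\A)$ is a cofibre sequence, natural in the conflation. It
follows that $\pi_*L$ is an exact $\delta$-functor, and that $K_*\to\pi_*L$ is a morphism of $\delta$-functors.

The fibre of $K(\A)\to L(\A)$ is $M_\A\otimes_\Sc\tau_{\geq1}\Sc(k,-)$, whose homotopy groups vanish in degrees at most
zero. So $K_0(\A)\to\pi_0L(\A)$ is an isomorphism.

Now let $\PP$ be elementary, and use the notation of Lemma \ref{l:union}. An exact functor $\Perf(\Gamma)\to\Db(\PP)$
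takes values in $\T_X$ as soon as the image of $\Gamma$ lies in $\T_X$. Thus $\Fun_k(\Perf(\Gamma),\Db(\PP))$ is the
directed union of its full subcategories $\Fun_k(\Perf(\Gamma),\T_X)$. Consequently $M_\PP$ is the filtered colimit of the
modules $[\Perf(-),\T_X]$. Each of these is representable, namely by the finite algebra $\End(X)$. Therefore
\[L(\PP)\simeq\varinjlim HK_0(\End(X)),\]
and $\pi_nL(\PP)=0$ for $n>0$. By Theorem \ref{t:enough} and Example \ref{e:elem} (2), every abelian category receives a
deflation from an elementary one. Hence $\pi_*L$ is universal by Proposition \ref{p:eff}. The morphism $K_*\to\pi_*L$
extends the identity of $K_0$, so it is $\kappa$.
\end{proof}

It follows that $K^u_*$ can be computed from any one resolution, using only Grothendieck groups.

\begin{corollary}\label{c:complex} Put $\A_0=\A$, and choose conflations
$\A_{i+1}\rightarrowtail\PP_i\twoheadrightarrow\A_i$ with $\PP_i$ elementary for all $i\geq0$. Then $K^u_n(\A)$ is the
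$n$-th homology group of the complex
\[\cdots\to K_0(\PP_2)\to K_0(\PP_1)\to K_0(\PP_0)\to0\]
induced by the functors $\PP_{i+1}\to\A_{i+1}\to\PP_i$.
\end{corollary}

\begin{proof} Theorem \ref{t:main} gives exact sequences
\[0\to K^u_1(\A_i)\to K_0(\A_{i+1})\to K_0(\PP_i)\to K_0(\A_i)\to0\]
and isomorphisms $K^u_{n+1}(\A_i)\cong K^u_n(\A_{i+1})$ for $n\geq1$. So the homology is $K_0(\A)$ in degree zero, and
$K^u_1(\A_{n-1})\cong K_n^u(\A)$ in degree $n\geq1$.
\end{proof}

\begin{example}\label{e:eff} \rm Suppose that $\A$ has finitely generated Hom modules, as does the category of coherent
sheaves on a proper $k$-scheme. Then $\md\A$ is elementary, and its Grothendieck group is the split Grothendieck group
$K_0^\oplus(\A)$. Auslander's formula \cite{Auslander} gives a conflation
$\eff\A\rightarrowtail\md\A\twoheadrightarrow\A$, where $\eff\A$ consists of the functors presented by epimorphisms.
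Iterating, we find that $K^u_*(\A)$ is the homology of a canonical complex
\[\cdots\to K_0^\oplus(\eff\eff\A)\to K_0^\oplus(\eff\A)\to K_0^\oplus(\A)\to0.\]
\end{example}

Formal properties such as exactness and d\'evissage were already considered by Rosenberg \cite{Ros1}. Here they can be
read off from the formula.

\begin{corollary}\label{c:formal} (i) The functors $K^u_n$ commute with filtered colimits.

(ii) If $\A'\subseteq\A$ is as in {\rm [K2]}, then $K^u_*(\A')\cong K^u_*(\A)$.

(iii) The map $\kappa:K_1(\A)\to K_1^u(\A)$ is surjective. Its kernel is generated by the classes of the automorphisms
$\alpha$ of objects of $\A$ such that $\alpha$ and $\alpha^{-1}$ are integral over $k$.
\end{corollary}

\begin{proof} (i) A finite $k$-algebra $\Gamma$ is finitely presented, so $\A\mapsto\A_\Gamma$ commutes with filtered
colimits. Now use Lemma \ref{l:heart}.

(ii) Let $X$ be in $\A_\Gamma$, and let $(X_i)$ be a finite filtration of $X$ in $\A$ with factors in $\A'$. The images
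of the morphisms $\Gamma\otimes_kX_i\to X$ form a filtration in $\A_\Gamma$. Its factors are quotients of the objects
$\Gamma\otimes_k(X_i/X_{i-1})$, so they lie in $\A'_\Gamma$. Hence $M_{\A'}\simeq M_\A$ by [K2].

(iii) The fibre of $K(\A)\to L(\A)$ has trivial $\pi_0$, and its $\pi_1$ is $\pi_0M_\A\otimes_{\pi_0\Sc}K_1(-)$. So
$\kappa$ is surjective. Its kernel is generated by the images of the maps $K_1(\Gamma)\to K_1(\A)$ given by the objects
$X$ of the categories $\A_\Gamma$. A matrix in $GL_r(\Gamma)$ is sent to an automorphism of $X^r$ of the stated kind.
Conversely, such an automorphism $\alpha$ comes from the finite algebra $k[\alpha,\alpha^{-1}]$.
\end{proof}

\begin{remark} \rm The spectrum $L(\A)$ depends only on the object $\Db(\A)$ of $\St_k$, so universal $K$-theory is a
derived invariant. Definition \ref{d:L} also applies to the bounded derived category of an additive one-sided exact
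category (\cite[\S7]{BC}, \cite{HR}). A left quasi-abelian category is derived equivalent to its left heart, which is
abelian \cite{HKRW}, so in this case one obtains the universal $K$-theory of the left heart. We claim no universal
property for this extension to general one-sided exact categories.
\end{remark}

\section{Comparison with Quillen's $K$-theory}

We begin with the negative part of the answer.

\begin{proposition}\label{p:never} For every $k$ there is an abelian category for which $\kappa$ is not injective. If $k$
is a field which is not algebraic over a finite field, then the same holds for $\kappa\otimes\Q$.
\end{proposition}

\begin{proof} Let $E$ be the residue field of a maximal ideal of $k$. Then $\md E$ is elementary, so $K^u_n(\md E)=0$ for
$n>0$. On the other hand, $K_1(E)=E^\times$ is non-zero unless $E=\FF_2$, and $K_3(\FF_2)\cong\Z/3$. The group $E^\times$
is torsion only if $E$ is algebraic over a finite field.
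\end{proof}

\begin{example} \rm Let $k=\Z$, and let $F$ be a number field with ring of integers $\mathcal O$. The category
$\md\mathcal O$ is elementary. The kernel of $\md\mathcal O\twoheadrightarrow\md F$ consists of the modules of finite
length. By Corollary \ref{c:formal} (ii), it has the same universal $K$-theory as its subcategory of semisimple objects,
which is elementary. The long exact sequence gives
\[K_1^u(\md F)\cong F^\times/\mathcal O^\times,\qquad K^u_n(\md F)=0\quad(n\geq2).\]
In particular, $\kappa$ annihilates all of Borel's classes of infinite order.
\end{example}

In positive characteristic much less is lost. We first note that there the choice among the natural ground rings is
immaterial.

\begin{lemma}\label{l:ground} Let $E$ be a field algebraic over $\FF_p$. On $E$-linear abelian categories, the universal
$K$-theories over $\Z$ and over $E$ are isomorphic, compatibly with $\kappa$.
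\end{lemma}

\begin{proof} The theory over $\Z$ restricts to an exact $\delta$-functor on $\AbCat_E$. Let $Q$ be an admissible quiver.
By Theorem \ref{t:freyd}, $\F(EQ)$ is the filtered colimit of the categories $\F(E'Q)$, where $E'$ runs over the finite
subfields of $E$. These have finite Hom groups, so they are elementary over $\Z$. By Corollary \ref{c:formal} (i), the
restricted $\delta$-functor vanishes on $\F(EQ)$ in positive degrees. Hence it is universal by Theorem \ref{t:enough} and
Proposition \ref{p:eff}. The compatibility follows from the uniqueness of $\kappa$.
\end{proof}

\begin{theorem}\label{t:p} Let $p$ be a prime and $\A$ an abelian category. Suppose either that $k$ is a field algebraic
over $\FF_p$, or that $k=\Z$ and $\A$ is $\FF_p$-linear. Then
\[\kappa:K_n(\A)\otimes\Z_{(p)}\longrightarrow K^u_n(\A)\otimes\Z_{(p)}\]
is an isomorphism for all $n\geq0$.
\end{theorem}

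\begin{proof} By Lemma \ref{l:ground} we may assume that $k$ is a field algebraic over $\FF_p$. A finite dimensional
division $k$-algebra is a directed union of finite rings. So it is a field algebraic over $\FF_p$, by Wedderburn's
theorem.

We use induction on $n$, for all $\A$ at once, the case $n=0$ being trivial. Choose a conflation
$\N\rightarrowtail\PP\twoheadrightarrow\A$ with $\PP=\F(kQ)$ and $Q$ admissible. By Proposition \ref{p:cells} and [K4] we
have $K_{n+1}(\PP)\otimes\Z_{(p)}=0$, and by Theorem \ref{t:main} we have $K^u_{n+1}(\PP)=0$. After tensoring with
$\Z_{(p)}$, the commutative diagram
\[\SelectTips{cm}{}
\xymatrix{
0 \ar[r] & K_{n+1}(\A) \ar[d] \ar[r] & K_n(\N) \ar[d] \ar[r] & K_n(\PP) \ar[d] \\
0 \ar[r] & K^u_{n+1}(\A) \ar[r] & K^u_n(\N) \ar[r] & K^u_n(\PP)
}\]
therefore has exact rows. Its last two vertical maps become isomorphisms by the induction hypothesis, and hence so does
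the first.
\end{proof}

For instance, up to torsion prime to $p$, the $K$-groups of a smooth projective variety over a finite field of
characteristic $p$ are the homology groups of the complex in Example \ref{e:eff}.

Over an algebraically closed field, the category $\Sc$ may be replaced by the single ring spectrum $K(k)$. We regard
$H\Z$ as a $K(k)$-algebra through the truncation $K(k)\to HK_0(k)$.

\begin{theorem}\label{t:closed} Let $k$ be an algebraically closed field. Then there is an isomorphism of
$\delta$-functors
\[K^u_*(\A)\cong\pi_*\bigl(K(\A)\otimes_{K(k)}H\Z\bigr),\]
under which $\kappa$ is induced by $K(k)\to H\Z$.
\end{theorem}

\begin{proof} By [K1], the right hand side is an exact $\delta$-functor. It receives a morphism from $K_*$ which is an
isomorphism in degree zero. The only finite dimensional division $k$-algebra is $k$. So for an admissible quiver $Q$,
Proposition \ref{p:cells} shows that $K(\F(kQ))\otimes_{K(k)}H\Z$ is a filtered colimit of finite direct sums of copies
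of $H\Z$. Its homotopy groups vanish in positive degrees. Now apply Theorem \ref{t:enough} and Proposition \ref{p:eff}.
\end{proof}

We obtain analogues of the Atiyah-Hirzebruch spectral sequence and of Whitehead's theorem.

\begin{corollary}\label{c:AH} Let $k$ be an algebraically closed field.

(i) There is a first quadrant spectral sequence converging to $K_{i+j}(\A)$, whose second page lies in exact sequences
\[0\to K^u_i(\A)\otimes K_j(k)\to E^2_{ij}\to{\rm Tor}(K^u_{i-1}(\A),K_j(k))\to0.\]

(ii) There is an exact sequence
\[K_2(\A)\to K^u_2(\A)\to K_0(\A)\otimes k^\times\to K_1(\A)\to K_1^u(\A)\to0,\]
in which the third map is the product.

(iii) An exact functor induces isomorphisms on all groups $K_n$ if and only if it does so on all groups $K^u_n$.
\end{corollary}

\begin{proof} Tensor the Postnikov tower of $K(k)$ with $K(\A)$ over $K(k)$. The $j$-th layer is the $j$-fold suspension
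of $(K(\A)\otimes_{K(k)}H\Z)\otimes_{H\Z}HK_j(k)$. This gives (i), and (ii) is its sequence of terms of low degree. For
(iii), let $C$ be the cofibre of the induced map of $K$-theory spectra, which is a connective $K(k)$-module. If $C\neq0$,
then its lowest non-zero homotopy group is also a homotopy group of $C\otimes_{K(k)}H\Z$. So one of these two spectra
vanishes if and only if the other does.
\end{proof}

\begin{example} \rm Let $k$ be algebraically closed.

(1) For a smooth projective variety $X$, the group $K_1^u(\coh X)$ is the quotient of $K_1(X)$ by the subgroup
$K_0(X)\cdot k^\times$ of decomposable classes.

(2) Let $1\neq c\in k^\times$, and let $D$ be the skew field of fractions of $k\langle x,y\rangle/(xy-cyx)$. Then
$K_0(D)=\Z$, and $c$ is trivial in $K_1(D)$, being a commutator. By Corollary \ref{c:AH} (ii), the map
$\kappa:K_2(D)\to K_2^u(\md D)$ is not surjective.
\end{example}

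\section{Milnor's $K$-theory}

In this section $k$ is an algebraically closed field. For a field $F\supseteq k$ we write $K^u_n(F)$ for
$K^u_n(\md F)$, and we consider the composite
\[\mu:K^M_n(F)\longrightarrow K_n(F)\stackrel{\kappa}\longrightarrow K^u_n(F).\]

We need the known structure of the $K$-theory of fields with finite coefficients. Let $\ell$ be a prime and
$m=\ell^\nu$ with $\nu\geq4$, so that $K_*(F;\Z/m)=\pi_*(K(F)/m)$ is a graded commutative ring. \vskip2mm

[F1] If $\ell\neq{\rm char}\,k$, then the $\ell$-completion of $K(k)$ has homotopy ring $\Z_\ell[\beta]$, where $\beta$ is a
Bott element of degree two (Suslin, see \cite[VI.1]{Weibel}).

[F2] If $\ell\neq{\rm char}\,k$, then the natural map $(K^M_*(F)/m)[\beta]\to K_*(F;\Z/m)$ is an isomorphism.

[F3] If $\ell={\rm char}\,k$, then the natural map $K^M_*(F)/m\to K_*(F;\Z/m)$ is an isomorphism \cite{GL}. \vskip2mm

Statement [F2] is a standard consequence of the norm residue theorem of Rost and Voevodsky \cite{Voevodsky}. That
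theorem identifies the second page of the multiplicative motivic spectral sequence \cite[VI.4]{Weibel} with
\[\bigoplus_{0\leq i\leq j}H^i(F,\mu_m^{\otimes j})=(K_*^M(F)/m)[\beta].\]
This ring is generated by $F^\times$ and $\beta$, which are permanent cycles. So the spectral sequence degenerates, and
the map in [F2] induces an isomorphism on the factors of a filtration which is finite in each degree.

\begin{theorem}\label{t:milnor} Let $F$ be a field containing $k$ and let $n\geq0$. Then $K^u_n(F)$ is torsion free, and
$\mu$ induces an isomorphism
\[K^M_n(F)/m\cong K^u_n(F)/m\]
for every integer $m\geq1$.
\end{theorem}

\begin{proof} It is enough to consider $m=\ell^\nu$ with $\nu\geq4$. Put $R=K(k)$ and $U=K(F)\otimes_RH\Z$, so that
$\pi_nU=K_n^u(F)$ by Theorem \ref{t:closed}. We claim that the composite
\begin{equation}\label{e:mod}
K_n^M(F)/m\longrightarrow K_n(F;\Z/m)\longrightarrow\pi_n(U/m)
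\end{equation}
is an isomorphism for all $n$.

Suppose that $\ell={\rm char}\,k$. The groups $K_n^M(k)$ are divisible for $n>0$, so $R/m\simeq H\Z/m$ by [F3]. Hence
$K(F)/m\simeq U/m$, and the claim is [F3] for $F$.

Suppose that $\ell\neq{\rm char}\,k$, and let $\widehat R$ be the $\ell$-completion of $R$. By [F1] we have a cofibre
sequence of $R$-modules
\[\Sigma^2\widehat R\stackrel{\beta}\longrightarrow\widehat R\longrightarrow H\Z_\ell,\]
in which the second map is the truncation. The maps $R\to\widehat R$ and $H\Z\to H\Z_\ell$ are equivalences modulo $m$.
Tensoring over $R$ with $K(F)/m$, we therefore obtain a cofibre sequence
\[\Sigma^2K(F)/m\stackrel{\beta}\longrightarrow K(F)/m\longrightarrow U/m.\]
By [F2], multiplication by $\beta$ is injective on $K_*(F;\Z/m)$, and $K^M_*(F)/m$ maps isomorphically onto its cokernel.
This proves the claim.

Now consider the exact sequence
\[0\to K_n^u(F)/m\to\pi_n(U/m)\to{\rm Tor}(K^u_{n-1}(F),\Z/m)\to0.\]
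The isomorphism \eqref{e:mod} factors through the first map by means of $\mu$. Hence $\mu$ is an isomorphism modulo $m$,
and the last group vanishes. As this holds for all $n$ and $\ell$, the groups $K^u_n(F)$ are torsion free.
\end{proof}

In positive characteristic, Theorems \ref{t:p} and \ref{t:milnor} combine to an integral statement. By Lemma
\ref{l:ground}, it applies equally to the theory over $\Z$.

\begin{corollary}\label{c:beilinson} Let $k=\overline{\FF}_p$ and let $F\supseteq k$ be a field. Then there is an exact
sequence
\[0\to K^M_n(F)/{\rm torsion}\to K_n^u(F)\to\Coker\bigl(K^M_n(F)\to K_n(F)\bigr)\otimes\Q\to0.\]
\end{corollary}

\begin{proof} The map $K^M_n(F)\otimes\Q\to K_n(F)\otimes\Q$ is injective by a theorem of Suslin (see
\cite[VI.4]{Weibel}). So the kernel of $\mu$ is torsion by Theorem \ref{t:p}. It is the whole torsion subgroup, since
$K^u_n(F)$ is torsion free. Let $I$ be the image of $\mu$. The isomorphism of Theorem \ref{t:milnor} factors through the
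surjection $K^M_n(F)/m\to I/m$, so $I/m\to K_n^u(F)/m$ is an isomorphism for all $m$. By the Snake Lemma,
$K_n^u(F)/I$ is uniquely divisible. It is thus equal to its rationalization, which is given by Theorem \ref{t:p}.
\end{proof}

\begin{remark} \rm A conjecture of Beilinson predicts that Milnor's and Quillen's $K$-groups of a field of positive
characteristic agree rationally (see \cite{Geisser}). For fields containing $\overline{\FF}_p$, Corollary
\ref{c:beilinson} shows that it holds if and only if $\mu$ identifies the derived functors of $K_0$ with Milnor's
$K$-groups modulo torsion.
\end{remark}

We end with a consequence for varieties.

\begin{corollary} Let $X$ be a scheme of finite type over $k$ of dimension $d$. Then $K^u_n(\coh X)$ is torsion free for
$n\geq d$, and uniquely divisible for $n>d$.
\end{corollary}

\begin{proof} Let $m$ be a prime power as above. If $F$ is a residue field of $X$, then $K^M_n(F)/m=0$ for $n>d$. For $m$
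invertible in $k$, this holds because $F$ has cohomological dimension at most $d$. For $m$ a power of
$p={\rm char}\,k$, it holds because $K^M_n(F)/p$ embeds in $\Omega^n_{F/k}$ \cite[Theorem~2.1]{BK}.

Filter $\coh X$ by the dimension of the support. The $K$-theory of each quotient is a direct sum of $K(k)$-modules
$K(F)$ for residue fields $F$ of $X$ \cite[\S7.5]{Q}. By [K1] and the isomorphism \eqref{e:mod}, the spectrum
$(K(\coh X)\otimes_{K(k)}H\Z)/m$ has no homotopy in degrees greater than $d$. By Theorem \ref{t:closed}, multiplication
by $m$ on $K^u_n(\coh X)$ is therefore injective for $n\geq d$ and surjective for $n>d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adelman} M. Adelman, \emph{Abelian categories over additive ones}, J. Pure Appl. Algebra {\bf 3} (1973),
103--117.

\bibitem{Auslander} M. Auslander, \emph{Coherent functors}, in: Proc. Conf. Categorical Algebra (La Jolla, 1965),
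Springer, 1966, 189--231.

\bibitem{Barwick} C. Barwick, \emph{On exact $\infty$-categories and the Theorem of the Heart}, Compos. Math.
{\bf 151} (2015), 2160--2186.

\bibitem{BC} S. Bazzoni and S. Crivei, \emph{One-sided exact categories}, J. Pure Appl. Algebra {\bf 217} (2013),
377--391.

\bibitem{BK} S. Bloch and K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES {\bf 63} (1986), 107--152.

\bibitem{BGT} A. J. Blumberg, D. Gepner and G. Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv.
Math. {\bf 260} (2014), 191--232.

\bibitem{Bondarko} M. V. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences,
and complexes (for motives and in general)}, J. K-Theory {\bf 6} (2010), 387--504.

\bibitem{Freyd} P. Freyd, \emph{Representations in abelian categories}, in: Proc. Conf. Categorical Algebra (La Jolla,
1965), Springer, 1966, 95--120.

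\bibitem{Geisser} T. Geisser, \emph{Tate's conjecture, algebraic cycles and rational $K$-theory in characteristic $p$},
K-Theory {\bf 13} (1998), 109--122.

\bibitem{GL} T. Geisser and M. Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. {\bf 139}
(2000), 459--493.

\bibitem{GH} D. Gepner and R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv.
Math. {\bf 279} (2015), 575--716.

\bibitem{Grayson} D. R. Grayson, \emph{Algebraic $K$-theory via binary complexes}, J. Amer. Math. Soc. {\bf 25} (2012),
1149--1167.

\bibitem{Tohoku} A. Grothendieck, \emph{Sur quelques points d'alg\`ebre homologique}, T\^ohoku Math. J. {\bf 9} (1957),
119--221.

\bibitem{HKRW} R. Henrard, S. Kvamme, A.-C. van Roosmalen and S.-A. Wegner, \emph{The left heart and exact hull of an
additive regular category}, arXiv:2105.11483.

\bibitem{HR} R. Henrard and A.-C. van Roosmalen, \emph{Derived categories of (one-sided) exact categories and their
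localizations}, arXiv:1903.12647.

\bibitem{HSS} M. Hoyois, S. Scherotzke and N. Sibilla, \emph{Higher traces, noncommutative motives, and the categorified
Chern character}, Adv. Math. {\bf 309} (2017), 97--154.

\bibitem{Iyama} O. Iyama, \emph{Finiteness of representation dimension}, Proc. Amer. Math. Soc. {\bf 131} (2003),
1011--1014.

\bibitem{Karoubi} M. Karoubi, \emph{Foncteurs d\'eriv\'es et $K$-th\'eorie}, in: Lecture Notes in Math. {\bf 136},
Springer, 1970, 107--186.

\bibitem{Keune} F. Keune, \emph{Derived functors and algebraic $K$-theory}, in: Lecture Notes in Math. {\bf 341},
Springer, 1973, 166--176.

\bibitem{Lurie} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{NRS} A. Neeman, A. Ranicki and A. Schofield, \emph{Representations of algebras as universal localizations},
Math. Proc. Cambridge Philos. Soc. {\bf 136} (2004), 105--117.

\bibitem{Qfinite} D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field},
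Ann. of Math. {\bf 96} (1972), 552--586.

\bibitem{Q} D. Quillen, \emph{Higher algebraic $K$-theory I}, in: Lecture Notes in Math. {\bf 341}, Springer, 1973,
85--147.

\bibitem{Ros1} A. L. Rosenberg, \emph{Homological algebra of noncommutative `spaces' I}, Max-Planck-Institut f\"ur
Mathematik, preprint 2008-91.

\bibitem{Ros2} A. L. Rosenberg, \emph{Topics in noncommutative algebraic geometry, homological algebra and $K$-theory},
Max-Planck-Institut f\"ur Mathematik, preprint 2008-57.

\bibitem{Voevodsky} V. Voevodsky, \emph{On motivic cohomology with $\mathbb Z/l$-coefficients}, Ann. of Math. {\bf 174}
(2011), 401--438.

\bibitem{Weibel} C. A. Weibel, \emph{The $K$-book}, Grad. Stud. Math. {\bf 145}, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
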